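\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Si}{Si}

\begin{document}

\title{\bf Sharp laws for the crosses of two moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The crosses of two moving averages with horizons $T_1<T_2$ are studied for
price signals with independent increments and arbitrarily fat tails. For every
symmetric unimodal L\'evy signal, the density of crosses is shown to lie between
$1/T_2$ and $\sqrt3/(\pi\sqrt{T_1(T_2-T_1)})$. Brownian motion is the only
maximizer, and the stable laws take every value above the lower bound, so neither
bound can be improved. For Brownian motion, the joint density of the waiting time
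between two crosses and the slope differences at both ends is found in closed
form, for times below $\min(T_1,T_2-T_1)$. For arbitrary exchangeable daily
returns, the slope of the long average has the same law at Gold and at Death
crosses. Sharp bounds on the density of maxima and minima of a moving average are
given for every horizon.
\end{abstract}

\section{Introduction}

Technical analysis reads trading signals from the geometry of a price chart. A
chart built from independent returns has a geometry too, so an observed pattern
is informative only once we know what independence alone can produce. Financial
returns have fat tails whose precise form is uncertain. The most useful
benchmarks are therefore those that hold for a whole class of return laws.

The moving average (MA) of a signal $y$ with horizon $T$ is
\begin{equation}
y_T(t)=\frac1T\int_{t-T}^{t}y(s)\,ds ,\qquad\text{or}\qquad
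y_T(t)=\frac1T\sum_{j=0}^{T-1}y(t-j)
\end{equation}
for daily data. Let $y_1$ and $y_2$ be the MAs with horizons $T_1<T_2$. A passage
of $y_1-y_2$ from negative to positive values is a Gold cross ($G$), and the
opposite passage is a Death cross ($D$). Vandewalle and Ausloos \cite{VA} proposed
that the density of crosses follows
\begin{equation}\label{VA}
\rho\sim T_2^{-1}\,[\Delta T(1-\Delta T)]^{H-1},\qquad \Delta T=(T_2-T_1)/T_2,
\end{equation}
with $H$ the Hurst exponent.

Ivanova and Wille \cite{IW} fitted this law to the S\&P500 and to shuffled copies
of it, in order to probe the role of fat tails and correlations. Their main result
is a set of histograms: of the slopes and angles at crosses, of the waiting times
between crosses, and of the intervals between extrema of an MA. They judged the
patterns to be non-random, but had no theoretical laws to compare them with.

Here we derive such laws for each of these groups of observables. The main result
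determines the range of the crossing density. If the increments of the signal are
stationary, independent, symmetric and unimodal, then
\begin{equation}\label{main}
\frac1{T_2}\ \le\ \rho\ \le\ \rho_B:=\frac{\sqrt3}{\pi T_2}\,
[\Delta T(1-\Delta T)]^{-1/2}.
\end{equation}
No moments are assumed, and both bounds are best possible for every pair of
horizons. The upper one is attained only by Brownian motion. In this class, fat
tails thus always make crosses rarer, but only to a limited extent. The mean
waiting time $1/\rho$ lies between $16.2$ and $21$ days for horizons of 5 and 21
days, and between $0.906\,T_2$ and $T_2$ whenever $T_2=2T_1$.

We note that the value $\rho_B$ itself is an instance of Rice's formula
\cite{Rice}. Integral formulas and estimates for crossing rates are known for
stable processes \cite{LS,AS} and for shot noise \cite{BD}, and Lemma~\ref{rice}
below is of this kind. Exact results on the holding time and turnover of trading
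filters usually assume Gaussian noise \cite{Wildi,SL}. We know of no earlier sharp
comparison such as (\ref{main}). Earlier ideas used in the proofs are credited
where they enter.

\section{Model and moving average}

Unless daily data are mentioned, $y$ is a L\'evy process on the real line, that
is, a process with stationary independent increments. We assume that it has a
Gaussian part or an infinite L\'evy measure, so that its increments have no atoms.
If $y$ is symmetric we write $\E e^{ip(y(t)-y(0))}=e^{-t\Psi(p)}$ for $t>0$.

We call $y$ {\em symmetric unimodal} if, in addition, its L\'evy measure has a
density that is nonincreasing on $(0,\infty)$. This is equivalent to the returns
over every horizon being symmetric and unimodal \cite[\S54]{Sato}. Such a L\'evy
measure is a mixture of uniform laws on intervals $[-x,x]$, so
\begin{equation}\label{Psi}
\Psi(p)=\frac{\sigma^2p^2}{2}+\int_0^\infty\Big(1-\frac{\sin px}{px}\Big)M(dx),
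\qquad \int_0^\infty\min(1,x^2)\,M(dx)<\infty .
\end{equation}
The class contains the symmetric stable, truncated L\'evy, Student, variance gamma
and normal inverse Gaussian models.

Take $T_2$ as the unit of time and put $a=T_1$ and $b=1-a=\Delta T$. Integration by
parts gives $y_1-y_2=bX$, where
\[
X(t)=\int h(t-s)\,dy(s),\qquad
X'(t)=\frac{y(t)-y(t-a)}{a}-\frac{y(t-a)-y(t-1)}{b}.
\]
Here $h(s)=s/a$ on $[0,a]$, $h(s)=(1-s)/b$ on $[a,1]$, and $h=0$ elsewhere. The
process $X$ is stationary and locally Lipschitz.

This triangular kernel has a property on which much of the analysis rests. If $s$
is uniform on $[0,1]$, then $u=h(s)$ and $\eta=h'(s)$ are {\em independent}. The
variable $u$ is uniform on $[0,1]$, while $\eta$ equals $1/a$ or $-1/b$ with
probabilities $a$ and $b$. Thus
\[
\E\eta=0,\qquad \E|\eta|=2,\qquad \E\eta^2=1/(ab).
\]
For symmetric $y$,
\[
\E e^{i(pX+qX')}=e^{-\psi(p,q)},\qquad \psi(p,q)=\E\Psi(pu+q\eta).
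\]

The number of crosses in $[0,1]$ is the supremum of those $k$ for which there are
times $t_0<\dots<t_k$ in $[0,1]$ with $X(t_{i-1})X(t_i)<0$ for all $i$. Its mean
is $\rho$. The variable $X(0)$ is infinitely divisible and has no atoms
\cite[Theorem 27.4]{Sato}. Continuity of $X$ and monotone convergence give
\begin{equation}\label{dyadic}
2^n\,\P\big(X(0)X(2^{-n})<0\big)\ \uparrow\ \rho .
\end{equation}
The left side is at most $\rho$ even for a process with atoms, and it involves the
probability of an open set. Hence, if arbitrary L\'evy processes $y^{(n)}$ converge
in law to $y$, then
\begin{equation}\label{lsc}
\rho(y)\le\liminf_n\rho(y^{(n)}).
\end{equation}

We also use Kac's counting device \cite{Kac}. Let $\varphi_\delta$ be the centered
normal density with variance $\delta^2$. Each interval $[t_{i-1},t_i]$ as above
contributes at least $1-o(1)$ to $\int\varphi_\delta(X)|X'|\,dt$ as $\delta\to0$.
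By Fatou's lemma, for any L\'evy process,
\begin{equation}\label{kac}
\rho\le\liminf_{\delta\to0}\E\big[\varphi_\delta(X)\,|X'|\big].
\end{equation}

\begin{lemma}\label{rice}
Let $y$ be symmetric with $\Psi(p)\ge c|p|^\mu$ for some $c,\mu>0$. If
$\Gamma(p,q)=q^{-2}(e^{-\psi(p,0)}-e^{-\psi(p,q)})$ is integrable over the plane,
then
\[
\rho=\frac1{2\pi^2}\iint\Gamma(p,q)\,dp\,dq .
\]
\end{lemma}

\begin{proof}
For $\epsilon<a/2$, the characteristic exponents of $(X(0),X'(0))$ and of
$(X(0),(X(\epsilon)-X(0))/\epsilon)$ are both at least
\[
c\int_0^{a/2}|(ps+q)/a|^\mu ds\ \ge\ c'(p^2+q^2)^{\mu/2}.
\]
These pairs therefore have continuous densities $f$ and $f_\epsilon$, and
$f_\epsilon\to f$ uniformly by dominated convergence.

For fixed $x$, the nonnegative function $f(x,\cdot)$ is the inverse Fourier
transform of the continuous integrable function
$q\mapsto(2\pi)^{-1}\int e^{-ipx-\psi(p,q)}dp$. It is therefore integrable and has
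that function as its transform. Using $|v|=\pi^{-1}\int(1-\cos qv)\,q^{-2}dq$ we get
\[
r(x):=\int|v|f(x,v)\,dv=\frac1{2\pi^2}\iint\cos(px)\,\Gamma(p,q)\,dp\,dq .
\]
So $r$ is bounded and continuous, and (\ref{kac}) gives $\rho\le r(0)$. Conversely,
\[
\epsilon^{-1}\P\big(X(0)X(\epsilon)<0\big)=\int|v|\int_0^1f_\epsilon(-\epsilon sv,v)\,ds\,dv,
\]
and Fatou's lemma with (\ref{dyadic}) gives $\rho\ge r(0)$.
\end{proof}

\section{Density of crossing points}

\begin{theorem}\label{T1}
Let $0<T_1<T_2$.
\begin{itemize}
\item[(i)] If $y$ is symmetric unimodal, then $\rho\le\rho_B$, with equality if and
only if $y$ is a Brownian motion.
\item[(ii)] If $y$ is symmetric, then $\rho\ge1/T_2$. This also holds for daily data
with independent, identically distributed, symmetric returns without atoms.
\item[(iii)] Every value in $(1/T_2,\rho_B]$ is the crossing density of a symmetric
stable signal.
\item[(iv)] For every L\'evy signal, $\rho\le\sqrt2/\sqrt{T_1(T_2-T_1)}$. Half this
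bound holds if $y$ is symmetric apart from a drift.
\end{itemize}
\end{theorem}

We begin with (i). The plan is to bound $\rho$ by an expression that is linear in
$\Psi$, and then to fix the sign of that expression. Put $\kappa=\sqrt{3/(ab)}$, so
that $\rho_B=\kappa/\pi$, and set
\[
\zeta=\eta/\kappa,\qquad Y_\theta=u\cos\theta+\zeta\sin\theta .
\]
Then $\E\zeta^2=1/3$, and $\E Y_\theta^2=1/3$ for all $\theta$. Also
$|Y_\theta|\le R:=(1+\max\zeta^2)^{1/2}$. For an even function $F$ define
\[
\cL[F]=\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{\E F(Y_\theta)-\E F(Y_0)}{\sin^2\theta}\,d\theta .
\]
Suppose $F$ has Lipschitz constant $L$ on $[-2R,2R]$. Then $z\mapsto\E F(u+z)$ has
the Lipschitz derivative $F(1+z)-F(z)$. Since $\E\zeta=0$, the numerator is
$O(L\theta^2)$, so the integrand is $O(L)$. This bound justifies the exchanges of
$\cL$ with limits and integrals below. Note that $\cL[1]=\cL[x^2]=0$.

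\begin{lemma}\label{key}
If $F$ is smooth and even and $F'(x)/x$ is nonincreasing on $(0,\infty)$, then
$\cL[F]\le0$. The inequality is strict if $F'(x)/x$ is strictly decreasing.
\end{lemma}

\begin{proof}
Put $F_t(x)=(t^2-x^2)_+$. On $[-R,R]$,
\[
F(x)=c_0+c_1x^2-\int_0^RF_t(x)\,\nu(dt),\qquad \nu(dt)=-d\big(F'(t)/2t\big)\ge0 .
\]
It suffices to show that $\cL[F_t]\ge0$ for all $t$, strictly for $1\le t<R$.

{\em Step 1: $t\ge1$.} Here $\cL[F_t]=\cL[(x^2-t^2)_+]$. The last function is
nonnegative and vanishes at $Y_0=u$, so $\cL[F_t]\ge0$. If $t<R$, then
$\P(Y_\theta>t)>0$ on an interval of angles, and the inequality is strict.

{\em Step 2: a formula for $t<1$.} Average over $\pm\theta$ and use the evenness of
$F_t$. This allows us to replace $u$ by a variable uniform on $[-1,1]$ and $\zeta$
by $z=|\zeta|$. Writing the expectations in terms of densities gives
\[
\cL[F_t]=\frac2\pi\,\E Q_t(\zeta^2),\qquad
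Q_t(\lambda)=\int_0^t(t^2-x^2)\,m(x,\lambda)\,dx,
\]
where, with $\lambda=z^2$,
\[
m(x,\lambda)=\frac12\int_{-\pi/2}^{\pi/2}
\Big[\frac{{\bf 1}\{|x-z\sin\theta|<\cos\theta\}}{\cos\theta}-1\Big]\frac{d\theta}{\sin^2\theta}.
\]
Fubini's theorem applies because the bracket is $O(\theta^2)$ near $\theta=0$,
uniformly in $|x|\le t$.

Let $\theta_1=\arctan z$ and $\theta_2=\arccos(x\cos\theta_1)$, so that
$\theta_1<\theta_2\le\pi/2$. The indicator equals one for
\[
\theta_1-\theta_2<\theta<\min(\theta_1+\theta_2,\ \pi-\theta_1-\theta_2).
\]
A primitive of $1/(\sin^2\theta\cos\theta)$ is
$g(\theta)=\artanh(\sin\theta)-1/\sin\theta$, and $g(\theta)+\cot\theta$ is
continuous at $0$. Hence $2m=g(\theta_2+\theta_1)+g(\theta_2-\theta_1)$.

Put $w=\sqrt{1+\lambda-x^2}$. The two sines $\sin(\theta_2\pm\theta_1)$ have sum
$2w/(1+\lambda)$ and product $(1-x^2)/(1+\lambda)$. The addition formula for
$\artanh$ then yields
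\begin{equation}\label{m}
m(x,\lambda)=\frac12\log\Big|\frac{1+w}{1-w}\Big|-\frac{w}{1-x^2}.
\end{equation}

{\em Step 3: $Q_t$ is convex.} The only singular part of (\ref{m}) on $[0,t]$ is
$-\frac12\log|x^2-\lambda|$, and it is integrated against the Lipschitz function
$F_t$. So $Q_t$ is continuously differentiable for $\lambda>0$, with
\[
2Q_t'(\lambda)=J(\lambda)-\int_0^t\frac{t^2-x^2}{w\,(1-x^2)}\,dx,\qquad
J(\lambda)={\rm p.v.}\!\int_0^t\frac{t^2-x^2}{w\,(x^2-\lambda)}\,dx .
\]
The subtracted integral decreases with $\lambda$, so we need only show that $J$
increases. For $\lambda\ge t^2$ its integrand increases with $\lambda$.

For $\lambda<t^2$, put $w_t=\sqrt{1+\lambda-t^2}$ and $k=zw_t/t$. Then $k$ increases
with $\lambda$, and $1-k^2=(1+\lambda)(t^2-\lambda)/t^2>0$. The substitution $s=x/w$
gives
\[
{\rm p.v.}\!\int_0^t\frac{dx}{w(x^2-\lambda)}
={\rm p.v.}\!\int_0^{t/w_t}\frac{ds}{s^2-\lambda}=-\frac{\artanh k}{z}.
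\]
Writing $t^2-x^2=(t^2-\lambda)-(x^2-\lambda)$, we obtain
\[
J=-\int_0^t\frac{dx}{w}-t\,w_t\,\frac{\chi(k)}{1+\lambda},\qquad
\chi(k)=\frac{(1-k^2)\artanh k}{k}=1-\sum_{n\ge1}\frac{2k^{2n}}{4n^2-1}.
\]
Here $0<\chi\le1$, and $\chi(k)/(1+\lambda)$ decreases with $\lambda$. Since
$\int_0^tw^{-3}dx=t/((1+\lambda)w_t)$,
\[
J'(\lambda)\ \ge\ \frac12\int_0^t\frac{dx}{w^3}-\frac{t\,\chi(k)}{2w_t(1+\lambda)}
=\frac{t\,(1-\chi(k))}{2w_t(1+\lambda)}\ \ge\ 0 .
\]
Thus $Q_t$ is convex, and Jensen's inequality gives $\E Q_t(\zeta^2)\ge Q_t(1/3)$.

{\em Step 4: $\lambda=1/3$.} Now $1-x^2=w^2-\frac13$. For $w>1$, Eq.~(\ref{m}) becomes
\[
m=\sum_{n\ge0}\Big(\frac1{2n+1}-\frac1{3^n}\Big)w^{-2n-1}>0 .
\]
On $1/\sqrt3<w<1$ it increases with $w$ from $-\infty$ to $+\infty$. So $m$ changes
sign exactly once, from positive to negative, as $x$ runs from $0$ to $1$.

Because $\partial_tQ_t=2t\int_0^tm\,dx$, the function $t\mapsto Q_t(1/3)$ starts at
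$0$, rises, and can afterwards only fall. Its limit at $t=1$ is $\frac\pi2\cL[F_1]$
computed for $\zeta=\pm1/\sqrt3$, which is the case $a=b$. That limit is positive by
Step 1. Hence $Q_t(1/3)\ge0$ on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Write $\psi(r)=\psi(r,0)=\int_0^1\Psi(ru)\,du$. Unimodality enters through two
monotonicity properties of (\ref{Psi}).

First, $\psi'>0$ on $(0,\infty)$. Indeed, averaging the integrand of (\ref{Psi})
over $u$ gives $1-\Si(rx)/(rx)$, where $\Si$ is the sine integral. Its derivative is
positive because $\Si(x)>\sin x$. For $x\le\pi$ this holds since $\sin x/x$
decreases, and for $x\ge\pi$ since $\Si(x)\ge\Si(2\pi)>1$.

Second, $\Psi(p)/p^2$ is nonincreasing, and strictly decreasing if $M\neq0$. Indeed,
the derivative of $(x-\sin x)/x^3$ has the sign of $3\sin x/(2+\cos x)-x$. This
expression vanishes at $0$ and has derivative $-(1-\cos x)^2/(2+\cos x)^2$.

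Suppose for now that $\sigma>0$ and that $M$ has bounded support. Then $\Psi$ is
smooth and $\Psi''$ is bounded. As $\E\eta=0$, we have
$\psi(p,q)-\psi(p,0)=O(q^2)$ uniformly in $p$. Also $\psi(p,q)\ge\sigma^2p^2/6$. So
$\Gamma=O(e^{-\sigma^2p^2/6}\min(1,q^{-2}))$, and Lemma~\ref{rice} applies. In the
coordinates $p=r\cos\theta$, $\kappa q=r\sin\theta$ it reads
\[
\rho=\frac{\kappa}{\pi^2}\int_0^\infty\frac{dr}r\int_{-\pi/2}^{\pi/2}
\frac{e^{-\psi(r\cos\theta)}-e^{-\E\Psi(rY_\theta)}}{\sin^2\theta}\,d\theta .
\]
Add and subtract $e^{-\psi(r)}$ in the numerator. The difference
$e^{-\psi(r\cos\theta)}-e^{-\psi(r)}$ is nonnegative. By Frullani's formula its
integral against $dr/r$ is $-\log\cos\theta$, and
$\int_{-\pi/2}^{\pi/2}(-\log\cos\theta)\sin^{-2}\theta\,d\theta=\pi$. Therefore
\begin{equation}\label{polar}
\frac{\rho}{\rho_B}=1+\frac1\pi\int_0^\infty\frac{dr}r\int_{-\pi/2}^{\pi/2}
\frac{e^{-\E\Psi(rY_0)}-e^{-\E\Psi(rY_\theta)}}{\sin^2\theta}\,d\theta .
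\end{equation}
For Brownian motion the integrand vanishes, and $\rho=\rho_B$.

In general we use $e^{-x}-e^{-x'}\le e^{-x}(x'-x)$, and then write
$e^{-\psi(r)}=\int_r^\infty\psi'(P)e^{-\psi(P)}dP$. With
$\Lambda(x)=\int_0^{|x|}\Psi(p)\,dp/p$, Eq.~(\ref{polar}) gives
\begin{equation}\label{deficit}
\frac{\rho}{\rho_B}-1\le\int_0^\infty e^{-\psi(r)}\cL[\Psi(r\,\cdot)]\frac{dr}r
=\int_0^\infty\cL[\Lambda(P\,\cdot)]\;\psi'(P)e^{-\psi(P)}\,dP .
\end{equation}
These integrals converge absolutely, since $\cL[\Psi(r\,\cdot)]=O(r^2)$. Now
$\Lambda'(x)/x=\Psi(x)/x^2$ is nonincreasing and $\psi'>0$. By Lemma~\ref{key}, the
right side of (\ref{deficit}) is at most zero.

For a general $y$ with $M\ne0$, replace $\sigma^2$ by $\sigma^2+1/n$ and restrict $M$
to $(0,n]$. The Gaussian part does not contribute to $\cL[\Lambda_n(P\,\cdot)]$. By
Lemma~\ref{key}, this quantity is nonincreasing in $n$ and eventually negative.
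Moreover $\psi_n\to\psi$ and
$\psi_n'(P)=(\Psi_n(P)-\psi_n(P))/P\to\psi'(P)>0$. Fatou's lemma in
(\ref{deficit}) gives $\limsup\rho_n<\rho_B$, and (\ref{lsc}) gives $\rho<\rho_B$.
\end{proof}

The lower bound follows from a statement about any indicator with finite memory.

\begin{lemma}\label{anti}
Let $\xi_1,\xi_2,\dots$ be independent, identically distributed and symmetric. They
may be numbers or pieces of path. Let $f$ be odd, and suppose that
$f_j=f(\xi_{j+1},\dots,\xi_{j+n})$ is almost surely nonzero. Then
$\P(f_0f_1<0)\ge1/(n+1)$.
\end{lemma}

\begin{proof}
Keep $\xi_1,\dots,\xi_{n+1}$ and continue the sequence by the rule
$\tilde\xi_{j+n+1}=-\tilde\xi_j$. Any $n+1$ consecutive terms are again independent
with the original law. So every pair $(\tilde f_j,\tilde f_{j+1})$ is distributed as
$(f_0,f_1)$. Since $\tilde f_{n+1}=-\tilde f_0$, at least one of the first $n+1$
pairs has opposite signs. Taking expectations proves the claim.
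\end{proof}

For linear filters of Gaussian noise, the maximal holding time $n+1$ is known
\cite{Wildi}. The argument is also related to Karasev's proof of Mahler's inequality
for hyperplane sections of the cube \cite{Kar}. When $T_2=2T_1$, Rice's formula
conditioned on the jump sizes is, up to normalization, the volume product of such a
section.

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Apply Lemma~\ref{anti} to the increments of $y$ over blocks of length $2^{-k}$, with
$n=2^k$, and use (\ref{dyadic}). For daily data, $y_1-y_2$ is a linear form in the
last $T_2-1$ returns, and the lemma applies directly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
Let $\Psi(p)=|p|^\mu$ with $0<\mu\le2$, and put
\[
W_\mu(z)=(\mu+1)\,\E|u+z\eta|^\mu=\E\,n_\mu(z\eta),\qquad
n_\mu(x)=(1+x)|1+x|^\mu-x|x|^\mu .
\]
The function $W_\mu$ is continuous and positive. It grows like $|z|^\mu$ and equals
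$1+O(|z|^{1+\min(\mu,1)})$ near zero, locally uniformly in $\mu$. The substitution
$q=pz$ and Frullani's formula show that $\Gamma$ is integrable and that
\begin{equation}\label{stable}
\rho_\mu=\frac1{\pi^2\mu}\int_{-\infty}^\infty\frac{\log W_\mu(z)}{z^2}\,dz .
\end{equation}
This is continuous in $\mu$, and $\rho_2=\rho_B$.

For $\mu<1$ use $\log W\le W-1$, pair $z$ with $-z$, and integrate by parts:
\begin{align*}
\rho_\mu&\le\frac{\E|\eta|}{\pi^2\mu}\int_0^\infty\frac{n_\mu(x)+n_\mu(-x)-2}{x^2}\,dx
=\frac{2(1+\mu)}{\pi^2}\int_0^\infty\frac{(1+x)^\mu-|1-x|^\mu}{\mu\,x}\,dx\\
&\le\frac{2(1+\mu)}{\pi^2}\int_0^\infty(1+x)^\mu\log\Big|\frac{1+x}{1-x}\Big|\,\frac{dx}x .
\end{align*}
The last integral tends to $\pi^2/2$ as $\mu\to0$. Together with (ii) this gives
$\rho_\mu\to1$, and the intermediate value theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iv)]
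By (\ref{lsc}) it suffices to treat compound Poisson processes with drift, with
symmetric jumps in the second case. Let $\xi=(\xi_i)$ be the vector of jumps in the
window and $|\xi|$ its Euclidean norm. Then
\[
X={\rm const}+\sum_i\xi_iu_i,\qquad X'=\sum_i\xi_i\eta_i ,
\]
where the $u_i$ and $\eta_i$ are independent copies of $u$ and $\eta$. Given $\xi$
and the $u_i$, the mean of $|X'|$ is at most $|\xi|/\sqrt{ab}$.

Ball's theorem \cite{Ball} states that every hyperplane section of a unit cube has
volume at most $\sqrt2$. Equivalently, given $\xi\neq0$, the density of
$\sum\xi_iu_i$ is at most $\sqrt2/|\xi|$. So (\ref{kac}) gives
$\rho\le\sqrt{2/(ab)}$. For symmetric jumps, condition in this last step only on the
$|\xi_i|$. The variables $u_i\sgn\xi_i$ are uniform on $[-1,1]$, which halves the
bound on the density.
\end{proof}

Part (iv) shows that no L\'evy signal obeys (\ref{VA}) with $H<1/2$ as
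$\Delta T(1-\Delta T)\to0$. Stable tails move the exponent in the opposite
direction. For $1<\mu\le2$, set $z=a^{1-1/\mu}s$ in (\ref{stable}) and let $a\to0$.
Then $W_\mu\to1+(\mu+1)|s|^\mu$. The inequality
$0\le|u+x|^\mu-u^\mu-\mu u^{\mu-1}x\le2|x|^\mu$ gives
$1\le W_\mu\le1+4(\mu+1)|s|^\mu$ for $a\le b$. By dominated convergence,
\[
\rho_\mu\sim\frac{2(\mu+1)^{1/\mu}}{\pi\mu\sin(\pi/\mu)}\,(ab)^{1/\mu-1}.
\]
The same holds as $b\to0$, by symmetry. This is (\ref{VA}) with $H=1/\mu$ and an
explicit amplitude.

Symmetry cannot be dropped from (i) altogether. Take $a=b=\frac12$ and a Poisson
process of rate $\sqrt2$ with drift $-2c$, where $0<c<1$, so that $X=\sum u_i-c$.
Eq.~(\ref{dyadic}) still holds because $X(0)\neq0$ almost surely. Windows with one
or two jumps already contribute $2(\sqrt2+c)e^{-\sqrt2}$ to its limit. For $c$ near
$1$ this is about $1.17$, whereas $\rho_B\approx1.10$. By (\ref{lsc}), the excess
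survives the addition of a small Brownian part.

\section{Angle distribution at {\it Gold} and {\it Death} crosses}

As in \cite{IW}, let $\alpha$ and $\beta$ be the angles that the short and the long
MA make with the horizontal at a cross. Their slopes are $\tan\alpha$ and
$\tan\beta$, and the angle between them is $\gamma=|\alpha-\beta|$.

Our first statement concerns daily data. A $G$ cross occurs at $t$ if $y_1\le y_2$
at time $t$ and $y_1>y_2$ at time $t+1$, and a $D$ cross if the reverse happens. The
slope of the long MA is $\tan\beta=y_2(t+1)-y_2(t)$.

\begin{theorem}\label{T2}
If the daily returns are exchangeable, then $\beta$ has the same distribution at $G$
crosses as at $D$ crosses. If their joint law is also invariant under a global
change of sign, and ties $y_1=y_2$ have probability zero, then this distribution is
symmetric about zero.
\end{theorem}

\begin{proof}
The values of $y_1-y_2$ at $t$ and at $t+1$ are the same function of the first and
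of the last $T_2-1$ among $T_2$ consecutive returns. The mean of these $T_2$ returns
is $\tan\beta$. Place them on a circle and consider all their rotations. In one turn,
the state $y_1>y_2$ is entered as often as it is left, so equally many rotations give
$G$ and $D$. All rotations have the same $\beta$ and the same law. Hence
$\P(G,\ \beta\in I)=\P(D,\ \beta\in I)$ for every interval $I$. Finally, a global
change of sign exchanges $G$ with $D$ and $\beta$ with $-\beta$.
\end{proof}

The first assertion applies exactly to a randomly shuffled series. In \cite{IW} the
histogram of $\beta$ was found to be somewhat wider at $G$ than at $D$. Neither fat
tails, skewness nor drift can account for this. It must come from sampling error or
from the time ordering of the returns.

For the rest of this section $y$ is a standard Brownian motion and $T_2=1$. Other
units follow by scaling. We use the form of Rice's formula that describes a typical
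crossing \cite{KS,AW}. Seen from a typical upcrossing of zero, a centered $C^1$
stationary Gaussian process $Z$ has the law
\begin{equation}\label{palm}
\frac2\rho\int_0^\infty v\,g_0(0,v)\;\P\big(\,\cdot\mid Z(0)=0,\ Z'(0)=v\big)\,dv ,
\end{equation}
where $g_0$ is the density of $(Z(0),Z'(0))$.

The slopes at one cross follow at once. The variable $y_2'=y(t)-y(t-1)$ has variance
$1$, covariance $\frac12$ with $X$, and covariance $0$ with $X'$. Also
$\E X^2=\frac13$ and $y_1'-y_2'=bX'$. So at a $G$ cross
\[
\tan\beta=\tfrac12\,\mathcal N,\qquad \tan\alpha=\tan\beta+\sqrt{b/a}\;\mathcal R ,
\]
where $\mathcal N$ is standard normal and $\mathcal R$ is independent of it, with
density $re^{-r^2/2}$ on $r>0$. Integrating over a wedge gives
\[
\P(\alpha<0)=\tfrac12-\sqrt{b/(a+4b)} .
\]
For horizons of 5 and 21 days this is $0.018$. The scarcity of negative $\alpha$ at
$G$ crosses noticed in \cite{IW} is thus already a feature of Brownian motion.

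We turn to the waiting times. Put
\[
\omega=ab,\qquad S=\frac{\sqrt{2(1-\omega)}}{\omega},\qquad
A=\frac{\omega^2}{6(1-\omega)},\qquad C=\frac{\omega}{2(1-\omega)},
\]
\[
c_t=C-\frac t4,\qquad d_t=A-C^2t+\frac{Ct^2}4-\frac{t^3}{48}.
\]
Let $\tau$ be the time from a typical cross to the next one. Let $v_0$ and $v_1$ be
the values of $|\tan\alpha-\tan\beta|/(bS)$ at these two crosses.

\begin{theorem}\label{T3}
For $0<t<\min(a,b)$, the joint density of $(\tau,v_0,v_1)$ is
\begin{multline}\label{joint}
\sqrt{\frac{\omega}{c_td_t}}\ \frac{v_0v_1}{\pi t^2}\ \erf\sqrt{\frac{6v_0v_1}{t}}\\
\times\exp\Big[-\frac{2(v_0^2-v_0v_1+v_1^2)}{t}-\frac{(v_0-v_1)^2}{8c_t}
-\frac{c_t^2(v_0+v_1)^2}{2d_t}\Big].
\end{multline}
On this range the $[G,D]$ and $[D,G]$ intervals have the density
\begin{equation}\label{wait}
f(t)=\frac{3\sqrt6}{2\pi}\sqrt{\frac{\omega}{c_td_t}}
\int_0^\infty\frac{(K+4)\,d\phi}{K^2(K+6)^{3/2}},
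\end{equation}
where
\[
K=4\cosh\phi-2+\frac{t}{4c_t}(\cosh\phi-1)+\frac{tc_t^2}{d_t}(\cosh\phi+1).
\]
\end{theorem}

The method goes back to Slepian \cite{Slep}, who treated a covariance that is linear
near the origin. Ours is cubic there. Processes of this type, and their relation to
integrated Brownian motion, were studied in \cite{Mir,Abr}. What is added here is the
explicit law for a pair of MAs.

We use the following theorem of McKean \cite{McK}. Let $B$ be a standard Brownian
motion and $v_0>0$. The first positive zero of $v_0t+\int_0^tB$, and the absolute
velocity $v_1$ there, have the joint density
\begin{equation}\label{mck}
\frac{\sqrt3\,v_1}{\pi t^2}\,e^{-2(v_0^2-v_0v_1+v_1^2)/t}\,\erf\sqrt{6v_0v_1/t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $Z=X/S$, so that $\E Z^2=A$ and $\E Z'^2=C$. Put $B(s)=Z'(s)-Z'(0)$. Then
\[
S\,dB(s)=\frac{dy(s)}a-\frac{dy(s-a)}{ab}+\frac{dy(s-1)}b .
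\]
For $0\le s\le t<\min(a,b)$, the three terms use disjoint pieces of $y$. The squares
of their coefficients add up to $S^2$. So $B$ is a standard Brownian motion on
$[0,t]$, and $Z(s)=Z(0)+sZ'(0)+\int_0^sB$. From the form of $h$ and the identity
$a^{-2}b^{-1}+b^{-2}=S^2/2$ we get
\[
\E[Z(0)\,dB(s)]=(s/2-C)\,ds,\qquad \E[Z'(0)\,dB(s)]=-\tfrac12\,ds .
\]
It follows that the two variables
\begin{align*}
U_1&=\tfrac12\big(Z'(0)+Z'(t)\big)=Z'(0)+\tfrac12B(t),\\
U_2&=\tfrac12\big(Z(0)+Z(t)\big)+c_t\big(Z'(t)-Z'(0)\big)\\
&=Z(0)+\tfrac t2Z'(0)+\int_0^t\Big(c_t+\frac{t-s}2\Big)dB(s)
\end{align*}
are uncorrelated with $B$ on $[0,t]$, and hence independent of it. The same
covariances give
\[
\E U_1^2=c_t,\qquad \E U_1U_2=0,\qquad
\E U_2^2=A+\frac{Ct^2}4-\int_0^t\Big(c_t+\frac s2\Big)^2ds=d_t .
\]
Both variances are positive, because the increments of $y$ on $(t-a,0)$ enter $U_1$
and $U_2$ with nonzero coefficients.

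For a fixed path $B$, the map from $(Z(0),Z'(0))=(x,v)$ to $(U_1,U_2)$ preserves
area. So the joint law of $(Z(0),Z'(0),B|_{[0,t]})$ has the density
\[
g_t=\frac1{2\pi\sqrt{c_td_t}}\exp\Big[-\frac{U_1^2}{2c_t}-\frac{U_2^2}{2d_t}\Big]
\]
with respect to $dx\,dv$ times Wiener measure. Given $(x,v)$, the law of
$B|_{[0,t]}$ therefore has density $g_t/g_0$. By continuity this holds for every
$(x,v)$.

Under Wiener measure, $g_t/g_0$ is then a continuous martingale. By optional
stopping, the density of the path up to time $\tau$, on the event
$\tau<\min(a,b)$, is $g_\tau/g_0$. For a $[G,D]$ interval we have $Z(0)=Z(\tau)=0$,
$Z'(0)=v_0$ and $Z'(\tau)=-v_1$. Thus
\[
U_1=(v_0-v_1)/2,\qquad U_2=-c_\tau(v_0+v_1).
\]
By (\ref{palm}), the required density is (\ref{mck}) multiplied by $2v_0g_t/\rho_B$,
with $\rho_B=\sqrt{3/\omega}/\pi$. This is (\ref{joint}). The $[D,G]$ intervals follow
by symmetry.

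To get (\ref{wait}), set $v_0=\sqrt{ts}\,e^{\phi/2}$ and $v_1=\sqrt{ts}\,e^{-\phi/2}$.
Then $dv_0\,dv_1=\frac t2\,ds\,d\phi$ and the exponent becomes $-Ks$. It remains to use
\[
\int_0^\infty se^{-Ks}\erf\sqrt{6s}\,ds=-\frac{d}{dK}\frac{\sqrt6}{K\sqrt{K+6}}
=\frac{3\sqrt6\,(K+4)}{2K^2(K+6)^{3/2}} .\qedhere
\]
\end{proof}

As a check, let $t\to0$ and put $x=\sinh(\phi/2)$. Then
\[
f(0^+)=\frac{9}{32\pi C}\int_0^\infty\frac{(3+4x^2)\,dx}{(1+4x^2)^2(1+x^2)^2}
=\frac{37}{32}\cdot\frac1{12C}.
\]
This reproduces Wong's constant $37/32$ for short zero-crossing intervals
\cite{Wong}.

\section{Minima-Maxima distribution}

Consider daily data with independent returns $\xi_j$ that share a continuous
distribution function $F$. Let $\rho_e$ be the probability that $y_T$ has a local
maximum or minimum on a given day.

\begin{theorem}\label{T4}
Let $T\ge2$, and let $V_1,\dots,V_T$ be independent and uniform on $[-1,1]$. Then
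\[
\rho_e\le\frac1T\,\E|V_1+\dots+V_T|,
\]
with equality for returns that are uniform on a symmetric interval. If the returns
are symmetric, then $\rho_e\ge1/(T+1)$, and this bound is best possible.
\end{theorem}

\begin{proof}
The daily change of $y_T$ is the mean of the last $T$ returns. An extremum is
therefore a change of sign between two successive sums of $T$ returns. Let $\Sigma$
be the sum of their $T-1$ common terms, and put $p=F(-\Sigma)$. Then
$\rho_e=\E[2p(1-p)]$.

Take $V_j=2F(\xi_j)-1$ and $\Sigma=\xi_2+\dots+\xi_T$. Then
\[
\E[V_1\sgn(\xi_1+\Sigma)\mid\Sigma]=2\int_p^1(2x-1)\,dx=2p(1-p).
\]
The same identity holds for each index. Adding them gives
\[
T\rho_e=\E\big[(V_1+\dots+V_T)\sgn(\xi_1+\dots+\xi_T)\big]\le\E|V_1+\dots+V_T| .
\]
Equality holds when $\xi_j$ is proportional to $V_j$.

The lower bound is Lemma~\ref{anti} with $n=T$. To approach it, take
$\xi_j=\pm e^{ku_j}$ with independent fair signs and uniform $u_j$, and let
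$k\to\infty$. The sign of each sum becomes that of its largest term. Two successive
windows have different largest terms with probability $2/(T+1)$, and the signs then
differ with probability $\frac12$.
\end{proof}

The upper bound adapts the usual proof that majority maximizes the total influence
among monotone Boolean functions \cite{OD}. For $T=2$ both bounds equal $1/3$, in
agreement with the universality found by Majumdar and Dhar \cite{MD}. For the weekly
MA, $T=5$, they read $1/6\le\rho_e\le1199/5760$. The mean interval $2/\rho_e$ between
successive maxima thus lies between $9.6$ and $12$ days for every continuous
symmetric law of independent returns.

\section{Conclusion}

The observables measured by Ivanova and Wille obey exact constraints when returns
are independent. For symmetric unimodal L\'evy signals, the range of the crossing
density is given by (\ref{main}), with Brownian motion at one end and the heaviest
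stable tails approaching the other. The slope of the long MA cannot distinguish Gold
from Death crosses, and the density of extrema lies between sharp bounds for every
horizon. These statements can be compared with data without fitting a return
distribution, although no such comparison is made here.

Two questions remain open. The sharp upper bound in (\ref{main}) is proved for
continuous-time averages and unimodal jumps. For general symmetric jumps we obtain
the constant $1/\sqrt2$ in place of $\sqrt3/\pi$, and we do not know whether Brownian
motion is still extremal. Also, the waiting-time law (\ref{wait}) covers only
intervals shorter than $\min(T_1,T_2-T_1)$, and its continuation beyond that point
is not known to us.

\end{document}
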